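\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Vo}{Vojt\'a\v{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The splitting number and the matrix chaos number]
{Block averages separate the splitting number from the matrix chaos number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The matrix chaos number $\chi$ is the least number of $0$-$1$-sequences that
no Toeplitz matrix sums simultaneously. Mildenberger and Shelah used a creature
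forcing to prove the consistency of $\gs<\chi$ in two kinds of models. We
derive their theorem from one estimate on inner products: over any ground model
$V$, adding uncountably many random reals gives $\gs=\aleph_1$ and
$\chi\geq\min(\gb,\gs)^V$. Both kinds of models, including the one conjectured
by Blass, are special cases.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A real matrix $A=(a_{i,j})_{i,j\in\omega}$ is a \emph{Toeplitz matrix} if
\[
\sup_i\sum_j|a_{i,j}|<\infty,\qquad
\lim_i\sum_j a_{i,j}=1,\qquad
\lim_i a_{i,j}=0\ \text{ for each } j.
\]
It \emph{sums} a bounded sequence $f$ if $\lim_i\sum_j a_{i,j}f(j)$ exists.
The \emph{matrix chaos number} $\chi$ is the least size of a family
$\mathcal F\subseteq{}^\omega2$ such that no Toeplitz matrix sums all members
of $\mathcal F$.

We use the cardinals $\gb$ and $\gs$ through their defining properties. Given
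fewer than $\gb$ functions in ${}^\omega\omega$, one function eventually
dominates them all. Given fewer than $\gs$ subsets of $\omega$, some infinite
set is \emph{unsplit} by them, that is, almost contained in or almost disjoint
from each. Both cardinals are uncountable and at most $2^{\aleph_0}$, and
$\MA_{<\kappa}$ implies $\gb,\gs\geq\kappa$; see \cite{Blass}.

\Vo\ introduced $\chi$ and proved
\begin{equation}\tag{$*$}\label{vo}
\gs\leq\chi\leq\max(\gb,\gs),
\end{equation}
see \cite{Vo88,Vo98}. Mildenberger \cite{Mi} showed that the second inequality
can be strict. Mildenberger and Shelah \cite{MS} showed that the first one can
be strict, in the following two ways. Here $R_\delta$ is the measure algebra of
$2^{\delta\times\omega}$, which adds $\delta$ random reals.

\begin{theorem}[Mildenberger and Shelah]\label{main}
The inequality $\gs<\chi$ is consistent relative to {\rm ZFC}. More precisely:
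\begin{enumerate}
\item[(a)] Over a model of $\CH$, a suitable countable support iteration of
proper forcings of length $\omega_2$, followed by $R_{\omega_1}$, forces
$\gs=\aleph_1<\chi=\aleph_2$.
\item[(b)] If $\MA_{<\kappa}$ holds and $\aleph_1\leq\delta<\kappa$, then
$R_\delta$ forces $\gs=\aleph_1<\kappa\leq\chi$. If in addition
$2^{\aleph_0}=\kappa$, it forces $\chi=\kappa$.
\end{enumerate}
\end{theorem}

Part (b) had been conjectured by Blass. We have made explicit two customary
assumptions: $\CH$ in (a), which ensures that $\aleph_2$ is preserved, and
$2^{\aleph_0}=\kappa$ for the equality in (b).

The only earlier proof known to us is that of \cite{MS}. It introduces a
creature forcing $Q$ and controls the action of the generic matrix on a random
name by a series of error estimates and fusions. For (b) it then builds
transfinite chains of conditions with the help of an auxiliary c.c.c.\ forcing.
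The proof below needs none of this. For an infinite set
$N=\{n_0<n_1<\cdots\}$ let $A_N$ be the non-negative Toeplitz matrix given by
\[
(A_N\cdot f)(k)=2^{-k}\sum_{j\in I_k}f(n_j),
\qquad I_k=[2^k,2^{k+1}).
\]
A random name for a member of ${}^\omega2$ is a bounded sequence in $L^2$. We
use $\gs$ to make the given sequences weakly convergent, and $\gb$ to make
their deviations from the weak limits almost orthogonal. Their block averages
then converge almost everywhere.

From \cite{MS} we keep the models and the plan of finding, before the random
reals are added, a matrix that sums each name almost surely. Averaging an
almost orthogonal subsequence is the classical Hilbert space proof of the
Banach--Saks theorem \cite{BS}, and for one sequence the conclusion of
Section~\ref{S1} is an easy case of Koml\'os' theorem \cite{Ko}. The link
between $\gs$ and convergent subsequences is well known, and Blass uses $\gs$
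and then $\gb$ in the same way to find almost homogeneous sets for many
colourings \cite[Section~3]{Blass}. Thinning out below $\gb$ is also familiar
in Banach space theory; see \cite[Proposition~3.1]{Ka} and the references
there. Our contribution is to notice that these tools suffice.

Sections~\ref{S1} and~\ref{S2} prove Theorem~\ref{main}, with Mathias forcing
as the iterand in (a). Section~\ref{S3} checks that the particular iterand $Q$
of \cite{MS} is covered as well.

\section{An averaging lemma}\label{S1}

Fix a probability measure $\mu$, and let $L^2$ be the real Hilbert space
$L^2(\mu)$.

\begin{lemma}\label{weak}
Let $\lambda<\gs$, and let $(X^\alpha_n)_{n\in\omega}$, $\alpha<\lambda$, be
bounded sequences in $L^2$. Then there is an infinite $S\subseteq\omega$ along
which all of them converge weakly.
\end{lemma}

\begin{proof}
Choose an infinite $S$ that is unsplit by the fewer than $\gs$ sets
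\[
\{n:\ip{X^\alpha_m}{X^\alpha_n}<q\},
\qquad \alpha<\lambda,\ m\in\omega,\ q\in\mathbb Q.
\]
Then each $\lim_{n\in S}\ip{X^\alpha_m}{X^\alpha_n}$ exists, since no rational
lies strictly between the lower and the upper limit.

Fix $\alpha$. By boundedness, the $Y\in L^2$ for which
$\lim_{n\in S}\ip{Y}{X^\alpha_n}$ exists form a closed subspace. It contains
every $X^\alpha_m$ and every vector orthogonal to all the $X^\alpha_m$, so it
is $L^2$. The limit is a bounded linear functional of $Y$, and the vector
representing it is the required weak limit.
\end{proof}

\begin{mainlemma}\label{average}
Let $\lambda<\gb$, and let $(X^\alpha_n)_{n\in\omega}$, $\alpha<\lambda$, be
bounded, weakly convergent sequences in $L^2$. Then there are
$n_0<n_1<\cdots$ such that for each $\alpha<\lambda$ the averages
\[
Z^\alpha_k=2^{-k}\sum_{j\in I_k}X^\alpha_{n_j}
\]
converge almost everywhere as $k\to\infty$.
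\end{mainlemma}

\begin{proof}
After subtracting its weak limit and rescaling, we may assume that each
sequence is weakly null and lies in the unit ball. Choose
$g_\alpha\in{}^\omega\omega$ such that
\[
|\ip{X^\alpha_m}{X^\alpha_n}|\leq\frac1{m+1}
\qquad\text{for all } n\geq g_\alpha(m).
\]
Let $g$ eventually dominate every $g_\alpha$ and satisfy $g(m)>m$ for all $m$.
Put $n_0=0$ and $n_{j+1}=g(n_j)$.

Fix $\alpha$. If $k$ is large enough and $i<j$ are in $I_k$, then
$n_i\geq2^k$ and $n_j\geq g(n_i)\geq g_\alpha(n_i)$, so
$|\ip{X^\alpha_{n_i}}{X^\alpha_{n_j}}|\leq2^{-k}$. Expanding the square into
$2^k$ diagonal terms and fewer than $4^k$ others, we get
\[
\|Z^\alpha_k\|_2^2\leq4^{-k}\bigl(2^k+4^k\cdot2^{-k}\bigr)=2^{1-k}.
\]
Hence $\int\sum_k(Z^\alpha_k)^2\,d\mu<\infty$, and so $Z^\alpha_k\to0$ almost
everywhere.
\end{proof}

\section{The effect of random reals on $\chi$}\label{S2}

Now let $\mu$ be the product measure on $2^{\delta\times\omega}$. We use the
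following textbook properties of $R_\delta$; see \cite[Chapter~3]{BJ} and
\cite{Jech}.
\begin{enumerate}
\item[(R1)] It is c.c.c., and each function in ${}^\omega\omega$ of the
extension is dominated by one from the ground model $V$.
\item[(R2)] Each real of the extension lies in the model generated over $V$ by
countably many of the generic reals $r_\xi$, $\xi<\delta$, and each remaining
$r_\xi$ is random over that model.
\item[(R3)] A name $\dot\eta$ for a sequence of reals is represented by a
sequence $(X_n)$ of measurable functions. For a Borel set
$C\subseteq\mathbb R^\omega$ coded in $V$, the Boolean value of
``$\dot\eta\in C$'' is the class of $\{r:(X_n(r))_n\in C\}$.
\end{enumerate}

\begin{theorem}\label{random}
For every uncountable $\delta$, the algebra $R_\delta$ forces
\[
\gs=\aleph_1\qquad\text{and}\qquad\min(\gb,\gs)^V\leq\chi\leq\gb^V.
\]
\end{theorem}

\begin{proof}
Cardinals are preserved by (R1). In $V$, let $\lambda<\min(\gb,\gs)$ and let
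$\dot\eta_\alpha$, $\alpha<\lambda$, be names for members of ${}^\omega2$.
Represent $\dot\eta_\alpha$ by $\{0,1\}$-valued functions $X^\alpha_n$. Apply
Lemma~\ref{weak}, and then apply the Main Lemma to the subsequences indexed by
$S$. This gives an infinite $N\subseteq S$ such that, for each $\alpha$, the
matrix $A_N$ sums $(X^\alpha_n(r))_n$ for almost all $r$. Being summed by
$A_N$ is a Borel property, so by (R3) the statement ``$A_N$ sums
$\dot\eta_\alpha$'' has Boolean value $1$ for each $\alpha$. Every subset of
${}^\omega2$ of size $\lambda$ in the extension is enumerated by such a
sequence of names from $V$. Thus $\chi>\lambda$ is forced.

A fixed infinite subset of $\omega$ is split by almost every subset of
$\omega$. So by (R2) every infinite subset of $\omega$ in the extension is
split by some $r_\xi$ with $\xi<\omega_1$. This proves the known fact that
$\gs=\aleph_1$ there, for which \cite{MS} refers to Dow. Finally,
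$\gb\leq\gb^V$ by (R1), so \eqref{vo} gives $\chi\leq\gb^V$.
\end{proof}

\begin{conclusion}\label{MA}
Assume $\MA_{<\kappa}$ with $\kappa>\aleph_1$, and let $\delta$ be uncountable.
Then $R_\delta$ forces $\gs=\aleph_1<\kappa\leq\chi$. If
$2^{\aleph_0}=\kappa$ in $V$, it forces $\chi=\kappa$.
\end{conclusion}

\begin{proof}
In $V$ we have $\kappa\leq\min(\gb,\gs)\leq\gb\leq2^{\aleph_0}$. Apply
Theorem~\ref{random}.
\end{proof}

\begin{conclusion}\label{iteration}
Assume $\CH$. Let $P_{\omega_2}$ be a countable support iteration in which each
iterand is forced to be proper, to have size at most continuum, and to add both
a dominating real and an infinite set unsplit by the sets of the preceding
model. For instance, let each iterand be Mathias forcing. Then
$P_{\omega_2}*\dot R_{\omega_1}$ forces $\gs=\aleph_1<\chi=\aleph_2$.
\end{conclusion}

\begin{proof}
By the basic theory of proper forcing \cite{Sh}, such an iteration preserves
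cardinals and forces $2^{\aleph_0}\leq\aleph_2$, and any $\aleph_1$ reals of
the final model lie in a common $V^{P_\alpha}$ with $\alpha<\omega_2$. The next
iterand shows that they form neither an unbounded nor a splitting family. So
$\gb=\gs=\aleph_2$ in $V^{P_{\omega_2}}$. Apply Theorem~\ref{random} over this
model.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Although it is not needed above, the method gives the exact value: for
uncountable $\delta$, the algebra $R_\delta$ forces $\chi=\min(\gb,\chi)^V$.

For ``$\geq$'', let $\lambda<\min(\gb,\chi)$ in $V$ and take $X^\alpha_n$ as in
the proof of Theorem~\ref{random}. The bounded sequences summed by a Toeplitz
matrix form a closed subspace of $\ell^\infty$, and each bounded sequence is in
the closed span of countably many $0$-$1$-sequences (compare \cite{Mi}). So one
Toeplitz matrix $B=(b_{i,n})$ sums all the sequences
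$n\mapsto\ip{X^\alpha_m}{X^\alpha_n}$. By the second paragraph of the proof of
Lemma~\ref{weak}, the bounded sequences $(\sum_nb_{i,n}X^\alpha_n)_i$ converge
weakly. The Main Lemma gives $N$ such that the Toeplitz matrix $A_NB$ is forced
to sum every $\dot\eta_\alpha$.

For ``$\leq$'', it remains to see that a family $\mathcal F$ witnessing $\chi$
in $V$ is still a witness in the extension. Otherwise some set $C$ of positive
measure forces that a Toeplitz matrix, with absolute row sums at most some
fixed $K\in\omega$, sums all of $\mathcal F$. Represent its entries by
measurable functions $a_{i,j}$. By (R3) and dominated convergence, the matrix
with entries $\mu(C)^{-1}\int_Ca_{i,j}\,d\mu$ is a Toeplitz matrix in $V$ that
sums each member of $\mathcal F$, a contradiction.
\end{remark}

\section{The creature iteration}\label{S3}

To recover the very model of \cite[Conclusion~2.4]{MS}, we verify that its
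iterand satisfies the hypotheses of Conclusion~\ref{iteration}. No measure
theory is involved.

\begin{definition}
A \emph{row} is a function $c\colon[m,m')\to[0,1]$, where $m<m'<\omega$, such
that $\sum_kc(k)=1$ and each $k!\,c(k)$ is an integer. We call $m'$ its
\emph{endpoint}. In a sequence of rows, each domain is required to begin at the
endpoint of the preceding row. A \emph{coarsening} of such a sequence is
obtained by cutting it into consecutive finite non-empty groups and replacing
each group by a row that is a convex combination of its members, these being
extended by zeros to the union of their domains.

A condition in $Q$ is a pair $(t,T)$ such that $t^\frown T$ is an infinite
sequence of rows and the \emph{trunk} $t$ is finite and non-empty. The
conditions stronger than $(t,T)$ are the $(t^\frown u,U)$ for which
$u^\frown U$ coarsens $T$.
\end{definition}

This is the forcing of \cite[Definition~1.1]{MS}, restricted to the dense set
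of conditions with non-empty trunk. It has size continuum. Coarsening is
transitive, and a finite sequence has only finitely many coarsenings.

\begin{lemma}
$Q$ is proper, and it adds a dominating real and an infinite set unsplit by the
ground model sets.
\end{lemma}

\begin{proof}
Any infinite set of endpoints of $T$ is the set of endpoints of a coarsening of
$T$: cut at these points and give weight $1$ to the first row of each group.
So, given $B\subseteq\omega$ and $g\in{}^\omega\omega$, densely many conditions
have a set of endpoints that is unsplit by $B$ and whose increasing enumeration
eventually dominates $g$. Both properties pass to infinite subsets. Hence they
hold for the set of all endpoints of rows in trunks of the generic filter.

Properness is the usual fusion argument, as in \cite[Section~1]{MS}. Let $M$ be
a countable elementary submodel of a large $H(\theta)$, let
$(t,T_0)\in Q\cap M$, and let $D_i$, $i\in\omega$, list the dense open subsets
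of $Q$ in $M$. Given $T_j\in M$, write $T_j=v^\frown W$ with $v$ of length $j$.
Go through the finitely many pairs $(u,i)$ such that $u$ coarsens $v$ and
$i\leq j$. Whenever the current $W$ has a coarsening $W'$ with
$(t^\frown u,W')\in D_i$, replace $W$ by such a $W'$, chosen in $M$ by
elementarity. At the end put $T_{j+1}=v^\frown W$. The $T_j$ converge row by
row to a coarsening $T_\infty$ of $T_0$.

Let $i\in\omega$. Any condition stronger than $(t,T_\infty)$ can be
strengthened to some $(t^\frown u,U)\in D_i$ in which $u$ coarsens the first
$j$ rows of $T_\infty$ for some $j\geq i$, and $U$ coarsens the rest. Then $U$
coarsens every $W$ occurring in step $j$. So a replacement $W'$ was made for
the pair $(u,i)$, and $(t^\frown u,U)$ is stronger than
$(t^\frown u,W')\in D_i\cap M$. Thus $(t,T_\infty)$ is $(M,Q)$-generic.
\end{proof}

Conclusion~\ref{iteration} now applies and gives:

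\begin{conclusion}
Over a model of $\CH$, the countable support iteration of $Q$ of length
$\omega_2$, followed by $R_{\omega_1}$, forces $\gs=\aleph_1<\chi=\aleph_2$.
\end{conclusion}

\begin{thebibliography}{99}

\bibitem{BS}
S.~Banach and S.~Saks,
\emph{Sur la convergence forte dans les champs $L^p$},
Studia Math. \textbf{2} (1930), 51--57.

\bibitem{BJ}
T.~Bartoszy\'nski and H.~Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, 1995.

\bibitem{Blass}
A.~Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Ka}
J.~K\c{a}kol,
\emph{Normal sequences without strongly normal subsequences},
preprint, 2026, arXiv:2609.17432.

\bibitem{Ko}
J.~Koml\'os,
\emph{A generalization of a problem of Steinhaus},
Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.

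\bibitem{Mi}
H.~Mildenberger,
\emph{Toeplitz matrices and convergence},
Fund. Math. \textbf{165} (2000), 175--189.

\bibitem{MS}
H.~Mildenberger and S.~Shelah,
\emph{The splitting number can be smaller than the matrix chaos number},
Fund. Math. \textbf{171} (2002), 167--176.
Statement numbers refer to arXiv:math/0011188.

\bibitem{Sh}
S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Vo88}
P.~\Vo,
\emph{More on set-theoretic characteristics of summability of sequences by
regular (Toeplitz) matrices},
Comment. Math. Univ. Carolin. \textbf{29} (1988), 97--102.

\bibitem{Vo98}
P.~\Vo,
\emph{Series and Toeplitz matrices (a global implicit approach)},
Tatra Mt. Math. Publ. \textbf{14} (1998), 269--281.

\end{thebibliography}

\end{document}
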